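\documentclass[10pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{hypo}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathsf E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Instability of vortex solitons]{Instability of vortex solitons of the planar nonlinear Schr\"odinger equation for every charge and every power}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Vortex solitons, azimuthal instability, crossing forms, Krein signature}

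\begin{abstract}
We prove that the nodeless vortex solitons of the focusing power nonlinear Schr\"odinger equation in the plane are linearly and orbitally unstable, for every nonzero charge and every power. Linear instability was previously known for mass-supercritical powers, and for subcritical powers when the charge is sufficiently large. Our result includes the azimuthal instability of optical vortices in a Kerr medium. It also rules out the window of spectral stability at small powers suggested by the computations of Chang, Gustafson, Nakanishi and Tsai. For charge $m$, we show that in the angular sector $2m$ every neutral mode has positive energy, whether its eigenvalue is isolated or embedded. The unstable eigenvalue then comes from Pontryagin's invariant subspace theorem. The only information used about the profile is its Morse index and a family of Pohozaev identities.
\end{abstract}

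\maketitle
\tableofcontents

\section{Introduction}

Index theorems are the main tool for proving that a standing wave is unstable. When the profile is real, the linearised operator is canonically symplectic, and a difference of two Morse indices bounds the number of real unstable eigenvalues from below. This goes back to Jones and Grillakis \cite{Jon88,Gri88}. It has recently been developed, by means of crossing forms and Hadamard-type formulas, for compact intervals \cite{CCLM23} and for compact star graphs \cite{CS26}. In this paper we treat a classical instability that counting does not detect. For a wave with angular momentum, a negative direction of the energy may belong either to a growing mode or to a neutral mode of negative Krein signature \cite{KKS04,CP10}. To distinguish the two, one has to determine the sign of the crossing form in the spectral parameter, and in general this form has no sign \cite{CS26}. We determine it for vortex solitons, in one suitably chosen angular sector.

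\subsection{Motivating example}

Consider the focusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{NLS}
i\Psi_t+\Delta\Psi+|\Psi|^{2p}\Psi=0,\qquad x\in\R^2,\quad p>0.
\end{equation}
The mass-critical case $p=1$ describes a light beam in a Kerr medium. In polar coordinates, a \emph{vortex soliton} of charge $m\in\mathbb Z\setminus\{0\}$ and frequency $\omega>0$ is a solution $e^{i(\omega t+m\theta)}\phi(r)$ with $\phi>0$ on $(0,\infty)$. Thus
\begin{equation}\label{SWE}
-\phi''-\frac1r\phi'+\frac{m^2}{r^2}\phi+\omega\phi=\phi^{2p+1},\qquad
\phi\in\cX\coloneqq\Big\{f:\int_0^\infty\Big(|f'|^2+\frac{|f|^2}{r^2}+|f|^2\Big)r\,dr<\infty\Big\}.
\end{equation}
The positive solution exists \cite{IW95} and is unique \cite{Miz05}. It therefore minimises the quotient
\begin{equation}\label{quotient}
\int_0^\infty\Big(|f'|^2+\frac{m^2}{r^2}|f|^2+\omega|f|^2\Big)r\,dr\Big/\Big(\int_0^\infty|f|^{2p+2}\,r\,dr\Big)^{1/(p+1)},\qquad f\in\cX\setminus\{0\}.
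\end{equation}
The functions $\phi$ and $r\phi'$ are $O(r^{|m|})$ at the origin and decay exponentially.

In simulations, such a ring breaks up along its circumference into fundamental solitons, see for example \cite{FS97,FG08}. The rigorous results are due to Mizumachi, who proved linear instability for $p>1$ \cite{Miz05}, and for each $p<1$ when $|m|$ is sufficiently large \cite{Miz07}. For $p=1$, blow-up gives orbital instability but not a growing mode. For small $p$ even the expected answer was in doubt. Chang, Gustafson, Nakanishi and Tsai \cite[\S1 and \S4]{CGNT07} found numerically that the unstable eigenvalues return to the imaginary axis as the power decreases. They noted that this could be an effect of their artificial boundary, and asked for an analytical verification. The question cannot be settled by symmetry alone, since for the cubic-quintic nonlinearity there are vortices which are numerically stable \cite{PW02}.

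We call the wave \emph{linearly unstable} if the linearisation of \eqref{NLS} about it has an $L^2$ eigenvalue with positive real part. We call it \emph{orbitally unstable} if its orbit under phase rotations and translations is not Lyapunov stable in $H^1(\R^2)$.

\begin{theorem}\label{thm:main}
For all $p>0$, $\omega>0$ and $m\in\mathbb Z\setminus\{0\}$, the vortex soliton $e^{i(\omega t+m\theta)}\phi(r)$ is linearly unstable and orbitally unstable. If $0<p\le1$, there is exactly one $\la$ with $\operatorname{Im}\la>0$ for which the linearised equation has a nonzero solution
\begin{equation}\label{ansatz}
e^{i(\omega t+m\theta)}\Big(a(r)e^{i(2m\theta-\la t)}+\overline{b(r)e^{i(2m\theta-\la t)}}\Big),\qquad a,b\in\cX,
\end{equation}
and $\la$ is algebraically simple in this angular sector.
\end{theorem}

\begin{rem}
The case $p>1$ is Mizumachi's theorem, and our contribution is the range $0<p\le1$. In particular, the stabilisation observed in \cite{CGNT07} does not occur for any charge. We make no claim about profiles with radial nodes.
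\end{rem}

\begin{rem}
No numerical approximation of $\phi$ or of the spectrum is used. The decimals in Section \ref{sec:positivity} are exact constants or one-sided bounds for explicit elementary expressions.
\end{rem}

\subsection{Discussion of the setting and main results}

By reflection and scaling we may take $m\ge1$ and $\omega=1/p$. Define
\begin{equation}\label{ops}
W=p\,\phi^{2p},\qquad Y=\frac{8m^2}{r^2},\qquad L=-\partial_r^2-\frac1r\partial_r+\frac{m^2}{r^2}+\frac{1-W}{p},\qquad L_+=L-2W.
\end{equation}
Here $L$ is the operator usually called $L_-$. The two terms of \eqref{ansatz} have angular momenta $3m$ and $-m$. Hence \eqref{ansatz} solves the linearised equation if and only if
\begin{equation}\label{EVP}
\cH U=\la\tau U,\qquad U=\begin{pmatrix}a\\b\end{pmatrix},\qquad
\cH=\begin{pmatrix}L+Y-W&-W\\-W&L-W\end{pmatrix},\qquad \tau=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}
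The operator $\cH$ is self-adjoint in $L^2(r\,dr)^2$ with form domain $\cX^2$. We write $\cH[U]$ for its quadratic form, the \emph{energy} of $U$. As in \cite{CS26}, the eigenvalue problem couples a self-adjoint operator to an indefinite involution, and the analogue of the $\la$ crossing form is $-\ip{\tau U}{U}$. In the present problem real values of $\la$ correspond to neutral modes. Since $\cH[U]=\la\ip{\tau U}{U}$ for an eigenfunction, the following theorem fixes the sign of this form.

\begin{theorem}\label{thm:positive}
Let $m\ge1$ and $0<p\le1$. If $\la\in\R$ and $U\in\cX^2\setminus\{0\}$ satisfy \eqref{EVP}, then $\cH[U]>0$.
\end{theorem}

The sector $2m$ is chosen because $Y\ge0$, so that $\cH$ dominates the Hessian in the symmetry class of the wave. The same comparison is familiar from the study of trapped vortices, see \cite{KP12}. It shows that $\cH$ has at most one negative direction, and $(0,\phi)^\top$ is such a direction. By Theorem \ref{thm:positive}, no neutral mode can account for it.

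To prove Theorem \ref{thm:positive} we test \eqref{EVP} against $\phi$ and $r^2\phi$, and show that the four resulting identities are incompatible with $\cH[U]\le0$. The coefficients in these identities are moments of $\phi^2$. We control the moments by combining Pohozaev identities with the Morse index of $L_+$. For example, the mean of $r^2$ lies between $2m^2+2$ and $2m^2+4$, for all $m\ge1$ and $p\le1$. Bounds of this precision are needed because the argument has no room to spare in the limit $m\to\infty$, $p\to0$.

Section \ref{sec:setup} contains the set-up and an abstract instability criterion. The moment bounds are derived in Section \ref{sec:moments}, and Theorem \ref{thm:positive} is proved in Section \ref{sec:positivity}. In Section \ref{sec:application} we deduce Theorem \ref{thm:main}.

\section{Set-up, energy identity and instability criterion}\label{sec:setup}

The following assumption is in force until Section \ref{sec:application}.

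\begin{hypo}
We have $m\ge1$, $0<p\le1$ and $\omega=1/p$, and $\phi$ is the positive solution of \eqref{SWE}.
\end{hypo}

We normalise the scalar product of $L^2(r\,dr)$ so that $\|\phi\|=1$. The form of an operator $A$ is written $A[f,k]$, and $A[f]=A[f,f]$. Functions are real-valued unless stated otherwise. We write $\E F=\ip{F\phi}{\phi}$ for the mean of $F$ with respect to the probability measure proportional to $\phi^2r\,dr$, and $\Var F$ for the variance. Put
\[
w=1+p,\qquad \Pi f=\ip{f}{W\phi}/w .
\]
The usual Pohozaev identity, which is the case $k=0$ of Lemma \ref{lem:poh} below, reads $\E W=w$. Thus $\Pi\phi=1$.

\begin{lemma}\label{lem:basic}
The form $(f,k)_+\coloneqq L_+[f,k]+2w\,\Pi f\,\Pi k$ is positive semidefinite on $\cX$. Moreover,
\begin{equation}\label{poincare}
\|f-\ip f\phi\phi\|^2\le(p+\tfrac12)L[f],\qquad\text{that is,}\qquad \Var F\le(p+\tfrac12)\,\E(F')^2 .
\end{equation}
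If $U=(a,b)^\top\in\cX^2$, $u=a+b$ and $v=a-b$, then
\begin{equation}\label{energy}
\cH[U]=Y[a]+\tfrac12(u,u)_++\tfrac12L[v]-w(\Pi u)^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $L\phi=0$ and $L_+\phi=-2W\phi$. Hence $f_1=f-(\Pi f)\phi$ satisfies $L_+[f_1]=(f,f)_+$ and $L[f_1]=L[f]$. Since $f_1\perp\phi^{2p+1}$, the second variation of \eqref{quotient} gives $L_+[f_1]\ge0$, that is, $W[f_1]\le\frac12L[f]$. By \eqref{ops},
\[
\|f_1\|^2\le pL[f_1]+W[f_1]\le(p+\tfrac12)L[f].
\]
This proves \eqref{poincare}, because $L[F\phi]=\E(F')^2$. Finally, \eqref{energy} follows from $\cH[U]=Y[a]+L[a]+L[b]-W[u]$ and the parallelogram law.
\end{proof}

The next criterion is a standard consequence of Pontryagin's theorem; compare \cite{CP10}. Here the spaces are complex.

\begin{prop}\label{prop:krein}
Let $H$ be a boundedly invertible self-adjoint operator whose negative spectrum consists of one simple eigenvalue, and let $\tau$ be a self-adjoint involution. Suppose that $H[U]>0$ whenever $HU=\la\tau U$ with $\la\in\R$ and $U\ne0$. Then $\tau H$ has a non-real eigenvalue. The total algebraic multiplicity of its eigenvalues in the open upper half-plane is at most one.
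\end{prop}

\begin{proof}
The form domain of $H$, with the product $H[\cdot,\cdot]$, is a Pontryagin space with one negative square. The operator $H^{-1}\tau$ is bounded, injective and self-adjoint in this space. By Pontryagin's theorem \cite{Pon44}, a bounded self-adjoint operator in such a space has an eigenvector $U$ with $H[U]\le0$. The corresponding eigenvalue is nonzero, and by assumption it is not real. The root vectors belonging to an open half-plane span a subspace on which $H[\cdot,\cdot]$ vanishes, and such a subspace has dimension at most one.
\end{proof}

\section{Moment identities and a priori bounds}\label{sec:moments}

In this section we collect the information needed about the profile. Put $\rho=r^2$, $y=-r\phi'/\phi$, and
\begin{equation}\label{moments}
X=\E\rho,\qquad V=\Var\rho,\qquad T=\frac1{\E\rho^{-1}},\qquad Z=X-2m^2+2,\qquad q=\frac Z{3+p}.
\end{equation}

\begin{lemma}\label{lem:poh}
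For $k>-2$ we have
\begin{align}
\E\big(r^{k-2}(y^2+m^2)\big)&=\tfrac1p\E\big(r^k(W-1)\big)+\tfrac{k^2}2\E r^{k-2},\label{poh1}\\
(2+2k+pk)\,\E(r^kW)/w&=(2+2k)\E r^k+pk\big(2m^2-\tfrac{k^2}2\big)\E r^{k-2}.\label{poh2}
\end{align}
\end{lemma}

\begin{proof}
Multiplying \eqref{SWE} by $r^{k+1}\phi$ and integrating gives \eqref{poh1}. Equation \eqref{SWE} also implies
\[
r\partial_r\Big[\phi^2(y^2-m^2)+\tfrac1p\rho\phi^2(W/w-1)\Big]=\tfrac2p\rho\phi^2(W/w-1).
\]
Integration against $r^{k-1}dr$ yields $k\E(r^{k-2}(y^2-m^2))+\frac{k+2}p\E(r^k(W/w-1))=0$. Eliminating $y$ by \eqref{poh1} gives \eqref{poh2}. All boundary terms vanish, since $k+2m>0$.
\end{proof}

Taking $k=0,2,4$, we obtain $\E W=w$ and
\begin{gather}
\E\frac{y^2+m^2}\rho=1,\qquad \E(\rho W)=w(X-pq),\qquad \E y^2=1+\frac{X+(1-p)q}2,\label{low}\\
\E\big((\rho-X)^2W\big)=w\,\frac{5V-12pX+2p(2+p)qX}{5+2p}.\label{four}
\end{gather}
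Integration by parts also gives $\E y=\E(yW)=1$ and $\E(\rho y)=2X$.

\subsection{Lower bounds}

We next use the value of $k$ at which the left-hand side of \eqref{poh2} vanishes. This weight is known from uniqueness proofs, see \cite{KT99}. We combine it with the Cram\'er--Rao inequality.

\begin{lemma}\label{lem:lower}
If $m=1$, then $X\ge4$ and $T>17/8$, and $T>2.19$ when $p\ge2/5$. If $m\ge2$, then $T>2m^2+\frac13$ and $X>2m^2+\frac94$. In all cases $T<X$.
\end{lemma}

\begin{proof}
Let $\E_*F=T\,\E(F/\rho)$, which is again a probability mean, and let $\Var_*$ be its variance. Then $\E_*\rho=T$, $\E_*\rho^2=TX$ and, by \eqref{low}, $\E_*y^2=T-m^2$. Integration by parts gives $\E_*(y\rho^j)=j\E_*\rho^j$ for $j\ge0$. In particular $\E_*y=0$, and the Cauchy--Schwarz inequality yields
\begin{equation}\label{CR}
j^2(\E_*\rho^j)^2\le(T-m^2)\Var_*\rho^j,\qquad\text{equivalently}\qquad \Var_*\rho^j\ge\frac{j^2\,\E_*\rho^{2j}}{T-m^2+j^2}.
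\end{equation}
For $j=1$ this reads
\begin{equation}\label{XT}
X\ge T+1+\frac{m^2}{T-m^2}.
\end{equation}

Let $\kappa=2/(2+p)\in[\frac23,1)$, $j=(2-\kappa)/4$ and $R=2m^2-\kappa^2/2$. With $k=-\kappa$, identity \eqref{poh2} becomes $\E_*\rho^{2j}=R\,\E_*\rho^{-\kappa/2}$. Applying Cauchy--Schwarz to $\int_{\rho'}^\rho s^{j-1}ds$, we find
\[
(\rho-\rho')\big(\rho'^{-\kappa/2}-\rho^{-\kappa/2}\big)\ge\frac\kappa{2j^2}(\rho^j-\rho'^j)^2 .
\]
Averaging in both variables gives $(T-R)\E_*\rho^{-\kappa/2}\ge\frac\kappa{2j^2}\Var_*\rho^j$. By \eqref{CR}, it follows that $T>R$ and
\[
(T-R)(T-m^2+j^2)\ge\kappa R/2 .
\]
Consequently $T>T_0$ for every $T_0\ge2m^2$ such that
\[
\kappa\Big(m^2-\frac{\kappa^2}4\Big)-\Big(T_0-2m^2+\frac{\kappa^2}2\Big)\Big(T_0-m^2+\frac{(2-\kappa)^2}{16}\Big)>0 .
\]
This expression is concave in $\kappa\in[\frac23,1]$, so it suffices to check endpoints.
\begin{itemize}
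\item For $m=1$ and $T_0=17/8$, it exceeds $0.16$ at $\kappa=\frac23$ and $0.007$ at $\kappa=1$.
\item For $m=1$ and $T_0=2.19$, it exceeds $0.05$ at $\kappa=\frac23$ and $0.003$ at $\kappa=\frac56$.
\item For $m\ge2$ and $T_0=2m^2+\frac13$, it exceeds $m^2/9-0.33$ at $\kappa=\frac23$ and $m^2/6-0.58$ at $\kappa=1$.
\end{itemize}
This proves the bounds for $T$. The bounds for $X$ follow from \eqref{XT}, whose right-hand side increases for $T\ge m^2+m$.
\end{proof}

\subsection{Upper bounds}

The upper bounds come from the positivity of $(\cdot,\cdot)_+$ on the functions generated by the pseudo-conformal and scaling symmetries of the critical equation, cf.\ \cite{Wei85}. Define
\[
g=(\rho-X)\phi,\qquad \eta=(y-1)\phi,\qquad \gamma=2+\frac{2(1-p)q}X,\qquad \psi=g-\frac4\gamma\eta,\qquad \tilde g=g-wq\eta,\qquad \sigma=(\tilde g,\tilde g)_+ .
\]
By Lemma \ref{lem:lower} we have $q>0$ and $\gamma\ge2$.

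\begin{lemma}\label{lem:test}
The functions $g,\eta,\psi$ are orthogonal to $\phi$, and
\begin{gather}
Lg=4\eta=\gamma(g-\psi),\qquad \Pi g=-pq,\label{Lg}\\
(f,\eta)_+=\tfrac2p\big(\ip f\phi-\Pi f\big)\quad(f\in\cX),\qquad (\eta,\eta)_+=2/w,\qquad(\tilde g,\eta)_+=0,\label{eta}\\
P\coloneqq\ip g{L^{-1}g}\le\frac{4X}{\gamma^2}+\Big(\frac2\gamma+p+\frac12\Big)\|\psi\|^2,\label{P}
\end{gather}
where $L$ is inverted on $\phi^\perp$. With $B=3(1+2p)/w-(2+p)q$, we have
\begin{align}
\frac{5+2p}{2w}\sigma+5(V-2X)&=2pXB-(5+2p)(1-p^2)q^2,\label{def1}\\
\cE\coloneqq\frac{5+2p}{2w}\sigma+5\|\psi\|^2&=2pXB+(1-p)q\Big(\frac{20}\gamma-(5+2p)wq\Big).\label{def2}
\end{align}
In particular $Z\le6$, and $Z\le28/5$ if $\frac1{10}\le p\le\frac12$.
\end{lemma}

\begin{proof}
Direct calculation gives $Lg=4\eta$ and $L_+\eta=2W\phi-\frac2p(W-1)\phi$. The moment identities give
\[
\ip\eta\phi=0,\qquad \ip g\eta=X,\qquad \|\eta\|^2=\gamma X/4,\qquad \Pi\eta=-p/w,\qquad\Pi g=-pq.
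\]
This proves \eqref{Lg} and \eqref{eta}. It also shows that $\psi\perp\eta$, so that $V=4X/\gamma+\|\psi\|^2$. Writing $g=Lg/\gamma+\psi$, we obtain
\[
P=L[g]/\gamma^2+2\|\psi\|^2/\gamma+\ip\psi{L^{-1}\psi},
\]
and \eqref{P} follows from $L[g]=4X$ and \eqref{poincare}. Next,
\[
\sigma=(g,g)_+-2wq^2=4X-2\E\big((\rho-X)^2W\big)-2w(1-p^2)q^2 .
\]
Substituting \eqref{four} gives \eqref{def1}, and substituting the formula for $V$ then gives \eqref{def2}.

Since $\cE\ge0$ and $\gamma\ge2$, either $B\ge0$ or $(5+2p)wq\le10$. Hence
\[
Z\le\max\Big\{6-\frac{3(1-p)}{(1+p)(2+p)},\ \frac{10(3+p)}{(5+2p)(1+p)}\Big\}.
\]
The first entry increases with $p$ and the second decreases, which gives the last assertion.
\end{proof}

\section{Positivity of the energy at real eigenvalues}\label{sec:positivity}

In this section we prove Theorem \ref{thm:positive}. Suppose, to the contrary, that $U\ne0$ solves \eqref{EVP} with $\la\in\R$ and $\cH[U]\le0$. Passing to the real or imaginary part, we may assume that $U$ is real. With $u=a+b$ and $v=a-b$, the system gives
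\begin{equation}\label{system}
(L+Y-\la)a=Wu=(L+\la)b,\qquad Lv=\la u-Ya,\qquad L_+u=\la v-Ya .
\end{equation}
If $\Pi u=0$, then $a=0$ by \eqref{energy}, and then $u=0$ by \eqref{system}. We may therefore normalise $\Pi u=1$.

\subsection{Reduction to scalar identities}

Let $h=8m^2/X$, so that $h<4$, and define
\begin{gather*}
\alpha=\ip a\phi,\qquad\beta=\ip b\phi,\qquad u_0=\alpha+\beta=1+p\zeta,\qquad z=\ip{Ya}\phi=h\alpha+\xi,\\
s=(u,\tilde g)_+,\qquad v_1=\ip vg .
\end{gather*}
These formulas also define $\zeta$ and $\xi$. Note that $\ip{Ya}g=-X\xi$. By \eqref{eta}, $(u,\eta)_+=2\zeta$ and $(u,g)_+=2wq\zeta+s$. We test the equations for $b$ and $v$ in \eqref{system} against $\phi$, and the equation for $u$ against $g$. This gives
\begin{equation}\label{three}
\la\beta=w,\qquad \la u_0=z,\qquad \la v_1=2wpq+(u,g)_+-X\xi .
\end{equation}
Testing the equation for $v$ against $g$ gives $\gamma(v_1-\ip v\psi)=\la(2\ip ag-v_1)+X\xi$. After eliminating $v_1$, this becomes
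\begin{equation}\label{fourth}
(2\la+\gamma)X\xi=(\la+\gamma)\big(2wpq+(u,g)_+\big)-\la\gamma\ip v\psi-2\la^2\ip ag .
\end{equation}

The functions $\rho\phi$ and $(1-\rho/X)\phi$ are orthogonal for $Y[\cdot,\cdot]$. Their squared norms are $8m^2X$ and $8m^2/T-h$, and their products with $a$ are $8m^2\alpha$ and $\xi$. We may thus define $e_a,e_u,e_v\ge0$ by $e_a^2=Y[a]-h\alpha^2$, $e_u^2=\frac12(u,u)_+$ and $e_v^2=\frac12L[v]$. By \eqref{energy},
\begin{equation}\label{cone}
h\alpha^2+e_a^2+e_u^2+e_v^2\le w,
\end{equation}
and by Bessel's inequality,
\begin{equation}\label{bessel}
e_a^2\ge\frac{\xi^2}{8m^2/T-h},\qquad e_u^2\ge w\zeta^2+\frac{s^2}{2\sigma},\qquad e_v^2\ge\frac{v_1^2}{2P}.
\end{equation}
If $\sigma=0$, then $s=0$ and the corresponding term is omitted.

\subsection{Elimination of the spectral parameter}

Eliminating $\la$ from \eqref{three} leaves two quadratic relations. We add multiples of them to \eqref{cone}, as in the S-procedure of control theory.

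\begin{lemma}\label{lem:S}
Let $\mu\ge2$, $\nu\ge0$ and $0<T_0\le T$. Put $c=2wq/X$ and $n=\frac14\big(\mu(\mu+2)\nu-(\mu+1)\nu^2\big)$. Suppose that $A$ and $\chi$ satisfy
\begin{equation}\label{Achi}
A\le(\mu-1)w-\frac{(\mu-2)^2p^2}{4(1-p)}-\frac{\mu\nu cp}2-\frac{\nu^2c^2(1-p)}4-\frac{\nu^2\sigma}{2X^2},\qquad \frac{\nu^2P}{2X^2}\le\chi\le\frac12 .
\end{equation}
If $p=1$, we require $\mu=2$ and omit the second term. Suppose also that
\[
G\coloneqq\frac{(\mu+2)^2T_0-\mu^2X}{32m^2}-\chi>0 .
\]
Then $\Phi\coloneqq AG+n(1-T_0/X)\le\mu^2/4$.
\end{lemma}

\begin{proof}
By \eqref{three},
\[
wu_0-z(u_0-\alpha)=0,\qquad u_0\xi+(zv_1-u_0s)/X-cu_0(\zeta+p)=0 .
\]
Add $\mu$ times the first relation and $\nu$ times the second to \eqref{cone}, and apply \eqref{bessel}. Since $1=u_0-p\zeta$, we have
\[
\zeta^2-1+\mu u_0=(1-p^2)\zeta^2-(\mu-2)pu_0\zeta+(\mu-1)u_0^2,\qquad \zeta+p=pu_0+(1-p^2)\zeta .
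\]
Completing the squares in $\zeta$, $s$ and $v_1$, we arrive at
\[
Au_0^2+h\alpha^2+\xi^2/D-\mu(h\alpha+\xi)(u_0-\alpha)+\nu u_0\xi-\chi(h\alpha+\xi)^2\le0,\qquad D\coloneqq8m^2/T_0-h>0 .
\]
Since $u_0-\alpha=\beta\ne0$, this quadratic form in $(\alpha,\xi,u_0)$ is not positive definite. Its matrix is
\[
\begin{pmatrix}h(1+\mu-\chi h)&\mu/2-\chi h&-\mu h/2\\ \mu/2-\chi h&1/D-\chi&(\nu-\mu)/2\\-\mu h/2&(\nu-\mu)/2&A\end{pmatrix}.
\]
The leading principal minors are
\[
h(1+\mu-\chi h),\qquad \frac{h(h+D)}D\,G,\qquad \frac{h(h+D)}D\Big(\Phi-\frac{\mu^2}4+\Big(1-\frac{T_0}X\Big)\frac{\chi h\nu^2}4\Big).
\]
The first two are positive, so the third is not.
\end{proof}

We shall use the elementary bound
\begin{equation}\label{114}
\frac{w^2(1-p)}{(3+p)^2}\le0.114,
\end{equation}
which holds because $1.114p^2-0.316p+0.026$ has no real zero.

\begin{prop}\label{prop:large}
The eigenfunction $U$ does not exist if $m=1$, or if $m\ge2$ and $p\ge\frac1{10}$.
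\end{prop}

\begin{proof}
In each case we choose parameters that contradict Lemma \ref{lem:S}.

\textbf{Step 1: $m\ge2$ and $p\ge\frac12$.} Take $\mu=2$, $\nu=\chi=0$, $A=w$ and $T_0=T$. Since $T>2m^2+\frac13$ and $X\le2m^2+4$, we have $G>\frac34-\frac1{3m^2}\ge\frac23$. Thus $\Phi=wG>1$.

\textbf{Step 2: $m\ge2$ and $\frac1{10}\le p\le\frac12$.} Take $\mu=4$, $\nu=\frac54$ and $T_0=2m^2+\frac13$, so that $n=355/64$. Put $x=1/X$ and $\delta=1-2m^2/X$. Since $\frac{17}4\le Z\le\frac{28}5$ and $m\geq 2$,
\begin{equation}\label{region}
0\le\delta\le\tfrac9{29},\qquad x\le\min\{\tfrac49\delta,\tfrac18(1-\delta)\}\le\tfrac4{41},\qquad Z/X=\delta+2x\le0.483 .
\end{equation}
The lower bound for $Z$ gives $B\le1$. Hence \eqref{def2} gives $\cE\le2pX+5\le(2p+0.49)X$. By \eqref{P} and \eqref{114},
\[
\frac{\nu^2P}{2X^2}\le\frac{25}{32}\Big(1+\frac{(p+\frac32)(2p+0.49)}5\Big)x,
\]
and the upper bound for $A$ in \eqref{Achi} is at least
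\[
3w-\frac{p^2}{1-p}-\Big(\frac{5pw}{3+p}+0.087\Big)(\delta+2x)-0.391(2p+0.49)x .
\]
For fixed $\delta$ and $x$, the first of these expressions is convex in $p$ and the second is concave. We may therefore take $(A,\chi)$ affine in $p$, with
\[
(A,\chi)=(3.288-0.265\delta-0.8x,\ 0.96x)\ \text{ at }p=\tfrac1{10},\qquad (A,\chi)=(3.288,\ 1.25x)\ \text{ at }p=\tfrac12 .
\]
Here $G=G_0-\chi\in(0,\frac54)$, where $G_0=\frac54-(\delta-\frac34x)/(1-\delta)$. As $A$ increases with $p$ and $G$ decreases, $AG$ is concave in $p$. Its endpoint values give $AG\ge3.288G_0-0.34\delta-4.2x$. Since $1-T_0/X=\delta-x/3$, we obtain
\[
\Phi\ge4.11+5.2\delta-6.05x-3.29\,\frac{\delta-\frac34x}{1-\delta}.
\]
On the region \eqref{region} the right-hand side decreases in $x$. It is concave along the edges $x=\frac49\delta$ and $x=\frac18(1-\delta)$. At their endpoints, where $\delta=0,\frac9{41},\frac9{29}$, it is at least $4.11$, $4.04$ and $4.03$ respectively. Thus $\Phi>4$.

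\textbf{Step 3: $m=1$.} Now $X=Z\in[4,6]$, $\gamma=8/(3+p)$ and $c=2w/(3+p)$. Identity \eqref{def2} becomes
\[
0\le\frac{w\cE}{X^2}=\frac{5+12p+19p^2}{2X}-\frac{w(5+14p+5p^2)}{(3+p)^2}\le\Lambda\coloneqq\frac{5+12p+19p^2}{2X}-\frac{5+15p+7p^2}9,
\]
where the last inequality amounts to $6p+13p^2\ge12p^3+7p^4$. We have $\Lambda\le\frac32$, and $\Lambda\ge0$ implies that $X\le5$ when $p\le\frac25$. Take $\mu=2$. By \eqref{P} and the definition of $\cE$, we may choose
\[
\chi=\nu^2\Big(\frac{(3+p)^2}{32X}+\frac\Lambda8\Big),\qquad A=A_0-\frac{\nu^2\Lambda}5,\qquad\text{provided}\quad A_0\le w-\nu cp-\frac{\nu^2c^2(1-p)}4 .
\]
We use the following values.
\[
\begin{array}{c|c|c|c|c|c}
\text{range of }p&\nu&T_0&n&A_0&k\\\hline
(0,2/5]&0.9&17/8&1.1925&0.907+0.258p&0.083\\
{[2/5,1]}&0.64&2.19&0.9728&0.972+0.387p&0.046
\end{array}
\]
In the first row, $A_0$ is admissible by \eqref{114} and $c\le\frac{14}{17}$. In the second, it is admissible because $c\le1$ and, by convexity, $cp\le(19p-2)/17$. The quantity $G=T_0/2-X/8-\chi$ lies in $(0,0.51)$ in the first row and in $(0,0.56)$ in the second. Therefore
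\[
\Phi\ge A_0G-k\Lambda+n(1-T_0/X).
\]
For fixed $p$, the right-hand side is an affine function of $X$ minus a positive multiple of $1/X$. It is thus concave in $X$, and it suffices to evaluate it at the ends of the range of $X$. Rounding coefficients downwards, we obtain the following lower bounds.
\[
\begin{array}{c|c|l}
\text{range of }p&X&\text{lower bound}\\\hline
(0,2/5]&4&1.005+0.123p-0.291p^2-0.044p^3\\
(0,2/5]&5&1.050+0.156p-0.197p^2-0.031p^3\\
{[2/5,1]}&4&0.983+0.215p-0.161p^2-0.033p^3\\
{[2/5,1]}&6&0.947+0.180p-0.071p^2-0.017p^3
\end{array}
\]
Each cubic is concave for $p\ge0$, and is at least $1.004$ at both ends of its range. Thus $\Phi>1$.
\end{proof}

\subsection{Small powers}

In the remaining range we also use \eqref{fourth}.

\begin{prop}\label{prop:small}
The eigenfunction $U$ does not exist if $m\ge2$ and $p\le\frac1{10}$.
\end{prop}

\begin{proof}
\textbf{Step 1: preliminary bounds.} Put
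\begin{gather*}
M=m^2+2,\qquad X_m=2m^2+\tfrac94,\qquad \delta_m=\frac9{4X_m},\qquad \delta=1-\frac h4,\\
S=(g,g)_++2\|\psi\|^2,\qquad J=\E\big(\rho(\rho-X)^2\big),\qquad K=\frac J{8m^2}.
\end{gather*}
Since $\frac{17}4\le Z\le6$, we have
\[
X\ge X_m,\qquad \delta_m\le\delta\le\tfrac13,\qquad q\le2,\qquad \frac qX\le\frac1M,\qquad \frac q{X^2}\le\frac1{2M^2},\qquad\gamma\le\tfrac73,\qquad B\le0.44 .
\]
By \eqref{def1}, $V\le2.02X$. By \eqref{def2} and $(g,g)_+=\sigma+2wq^2$,
\[
S\le\frac{2w}{5+2p}\big(0.88pX+10(1-p)q+(5+2p)p^2q^2\big)\le4q+\tfrac38pX .
\]
Now apply \eqref{poincare} to $F=r(\rho-X)$ and to $r$. Since $(\E F)^2\le V\Var r$ and $\E(F')^2=4X^2+9V$, we get $J\le(p+\frac12)(4X^2+10V)$. Hence
\begin{equation}\label{SK}
\frac S{X^2}\le\frac2{M^2}+\frac{3p}{8X_m},\qquad \frac K{X^2}\le\frac{(1+2p)(1+5.05/X_m)}{4m^2}.
\end{equation}
The terms in \eqref{fourth} satisfy
\begin{equation}\label{errors}
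|(u,g)_+|\le\sqrt{2(g,g)_+}\,e_u,\qquad|\ip v\psi|\le\sqrt{1+2p}\,\|\psi\|\,e_v,\qquad|\ip ag|\le\sqrt{K\,Y[a]} .
\end{equation}

By \eqref{cone} and \eqref{bessel} we have $|\zeta|\le1$, so $1-p\le u_0\le w$. If $\la<0$, then $\beta<0$ and $h\alpha^2>\frac83(0.9)^2>w$, which is impossible. Also $\la\ne0$ by \eqref{three}. Finally, $Y[\phi]=8m^2/T<4$, and so
\[
\la^2u_0^2=z^2\le4Y[a]\le4w(1-\zeta^2)\le\frac{4u_0^2}{1-p}.
\]
Thus $0<\la\le2.11<h$.

\textbf{Step 2: the case $\alpha\le w/4$.} By \eqref{three}, $\xi=w-(h-\la)\alpha$. If $\alpha\le0$, then $\xi\ge w$. Otherwise $\la\ge1/(1-t)$, where $t=\alpha/w\in(0,\frac14]$, and hence $\xi/w\ge1/(1-t)-ht\ge\frac43-\frac h4$. In both cases
\[
\xi/w\ge\tfrac13+\delta_m .
\]
On the other hand, $\beta\ge1-p-w/4$ gives $\la\le1.76$. Divide \eqref{fourth} by $(2\la+\gamma)Xw$, and use \eqref{errors}, \eqref{cone} and Cauchy--Schwarz. This yields
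\[
\xi/w\le2p/M+(2S+1.26K)^{1/2}/X .
\]
By \eqref{SK}, the right-hand side is less than $0.544$ for $m=2$ and less than $0.32$ for $m\ge3$. Since $\frac13+\delta_2>0.552$, this is a contradiction.

\textbf{Step 3: a necessary inequality when $\alpha>w/4$.} Now $\beta\le\frac34w$, so $\la\ge\frac43$. Let $\ell=\sqrt{h/w}<2$, and write $\ell\alpha=\cos t$ with $t\in[0,\pi/2)$. Then \eqref{cone} reads $e_a^2+e_u^2+e_v^2\le w\sin^2t$, and so $|\zeta|\le\sin t$. By \eqref{three},
\[
\xi/\la=\cos^2t+(1+p\zeta)(1-\ell\cos t).
\]
We have $\ell\cos t\ge h/4\ge\frac23$, and $\sin t\,(2\cos t-1)\le\frac38$ on $[0,\pi/2]$. Therefore $\sin t\,|1-\ell\cos t|\le\frac38$. Put $\iota=1-\ell^2/4=(\delta+p)/w$ and $d=|\ell/2-\cos t|$. Then
\begin{equation}\label{lowerxi}
\xi/\la\ge\iota+d^2-\tfrac38p,\qquad \sin^2t\le\iota+2d-d^2 .
\end{equation}

For an upper bound, write $a=\alpha\rho\phi/X+a_1$, so that $Y[a_1]=e_a^2$. Since $\alpha>0$,
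\begin{equation}\label{proj}
-\ip ag=-\alpha V/X-\ip{a_1}g\le\sqrt K\,e_a .
\end{equation}
For $\frac43\le\la\le2.11$ and $2\le\gamma\le\frac73$ we have
\[
\frac{\la+\gamma}{\la(2\la+\gamma)}\le0.55,\qquad\frac\gamma{2\la+\gamma}\le\frac7{15},\qquad\Big(\frac{2\la}{2\la+\gamma}\Big)^2\le0.461 .
\]
Hence \eqref{fourth}, \eqref{errors} and \eqref{proj} give
\begin{equation}\label{upperxi}
\xi/\la\le\Delta_0+\Delta\sin t,\qquad\Delta_0=\frac{1.1wp}M,\qquad\Delta^2=\frac{w(0.605S+0.461K)}{X^2}.
\end{equation}
We combine \eqref{lowerxi} and \eqref{upperxi}, use $\Delta\sin t\le\frac1{2m}\sin^2t+\frac m2\Delta^2$, and complete the square in $d$. The result is
\begin{equation}\label{final}
\Big(1-\frac1{2m}\Big)\frac{\delta_m+p}{1+p}-\frac1{2m(2m+1)}-\frac{3p}8-\Delta_0-\frac m2\Delta^2\le0 .
\end{equation}

\textbf{Step 4: $2\le m\le12$.} Let $\Theta_m(p)$ be the left-hand side of \eqref{final}, with $S/X^2$ and $K/X^2$ replaced by the bounds \eqref{SK}. This is an explicit concave function of $p\in[0,\frac1{10}]$. To reach a contradiction, it suffices to show that it is positive at both endpoints.

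Evaluation gives $\Theta_2(0)>0.03$ and $\Theta_2(\frac1{10})>0.01$. For $m\ge3$ we have $\delta_m\le\frac1{3m}$ and $m^2\delta_m=\frac98(1-\delta_m)$, so that
\begin{equation}\label{lead}
m^2\Big[\Big(1-\frac1{2m}\Big)\delta_m-\frac1{2m(2m+1)}\Big]\ge0.875-\frac{0.94}m .
\end{equation}
Thus $m^2\Theta_m(0)\ge0.875-1.7/m-0.058m$, which is positive for $3\le m\le12$. Each term of $\Theta_m(\frac1{10})-\Theta_m(0)$ is smallest at $m=3$, and so
\[
\Theta_m(\tfrac1{10})-\Theta_m(0)\ge0.067-0.0375-0.011-0.012>0 .
\]

\textbf{Step 5: $m\ge13$.} Here we replace $g$ by $g_2=(\rho-X)^2\phi/\rho$, which is much smaller near the ring. To estimate $g_2$ we first bound $W$.

Let $\mathsf p(\rho)$ be the probability density of $\rho$ under $\E$. It is proportional to $\phi^2$, so it vanishes at $0$ and $\infty$, and $d\mathsf p/d\rho=-y\mathsf p/\rho$. By \eqref{low},
\[
\max\mathsf p\le\frac12\E\frac{|y|}\rho\le\frac1{4m}\E\frac{y^2+m^2}\rho=\frac1{4m}.
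\]
Gaussians maximise entropy at fixed variance, so $\E\log\mathsf p\ge-\frac12\log(2\pi eV)$. Since $V\le4.09m^2$, Jensen's inequality gives
\[
\frac w{\max W}=\E\Big(\frac{\mathsf p}{\max\mathsf p}\Big)^p\ge\Big(\frac{16m^2}{2\pi eV}\Big)^{p/2}\ge2.1^{-p}.
\]
It follows that $(W-1)/p\le2$. By \eqref{ops} and $L[F\phi]=\E(F')^2$, we obtain the Hardy inequality
\[
m^2\,\E(F^2/\rho)\le\E(F')^2+2\E F^2 .
\]
Take $F=(\rho-X)^2$. Then $\E(F')^2=16J$, and $\E F^2\le V^2+8(1+2p)J$ by \eqref{poincare}. As $J\le2.03(1+2p)X^2$, we conclude that
\[
K_2\coloneqq\frac1{8m^2}\E\frac{(\rho-X)^4}\rho\le\frac{9.2(1+2p)^2X^2}{m^4}.
\]

Now $\ip ag=\ip a{g_2}-X\xi/h$, and $-\ip a{g_2}\le\sqrt{K_2}\,e_a$ as in \eqref{proj}. Thus \eqref{fourth} remains valid with $\ip a{g_2}$ in place of $\ip ag$, if the factor $2\la+\gamma$ on the left is replaced by $2\la+\gamma-2\la^2/h$. Since $h\ge3.95$, the new factor is at least $0.63(2\la+\gamma)$. Consequently \eqref{upperxi}, and with it \eqref{final}, holds with
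\[
\Delta_0=\frac{1.76wp}M,\qquad \Delta^2=2.52\,w\Big(\frac{1.21+4.25(1+2p)^2}{m^4}+\frac{0.114p}{m^2}\Big).
\]
The left-hand side of \eqref{final} is again concave in $p$. By \eqref{lead}, its value at $p=0$ is at least $m^{-2}(0.875-7.9/m)>0$. Its value at $p=\frac1{10}$ is at least $0.087-0.002-0.0375-0.002-0.006>0$. This contradicts \eqref{final}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Propositions \ref{prop:large} and \ref{prop:small} together cover all $m\ge1$ and $0<p\le1$. Hence no real eigenvalue has an eigenfunction with $\cH[U]\le0$.
\end{proof}

\section{Application: instability of vortex solitons}\label{sec:application}

In this section we return to the NLS equation and apply the preceding results.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $p>1$, linear instability is proved in \cite{Miz05}. Let $0<p\le1$, and reduce as before to $m\ge1$ and $\omega=1/p$.

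Since $W$ is bounded and decays at infinity, the essential spectrum of $\cH$ is $[1/p,\infty)$. By \eqref{energy}, the energy is nonnegative on the hyperplane $\Pi(a+b)=0$, while $\cH[(0,\phi)^\top]=-w<0$. Hence the negative spectrum of $\cH$ consists of one simple eigenvalue. Theorem \ref{thm:positive} with $\la=0$ shows that $\ker\cH=\{0\}$, so $\cH$ is boundedly invertible. The remaining assumption of Proposition \ref{prop:krein} is Theorem \ref{thm:positive} itself.

Therefore \eqref{EVP} has a non-real eigenvalue. The coefficients are real, so its complex conjugate is also an eigenvalue. By Proposition \ref{prop:krein}, there is exactly one eigenvalue $\la$ with $\operatorname{Im}\la>0$, and it is algebraically simple. The functions $a(r)e^{3im\theta}$ and $b(r)e^{im\theta}$ lie in $H^1(\R^2)$, and hence in $H^2(\R^2)$ by elliptic regularity. By \eqref{ansatz}, $-i\la$ is an eigenvalue of the linearised operator, and it has positive real part.

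Finally, we apply the theorem of Georgiev and Ohta \cite{GO12}. It states that for an energy-subcritical power nonlinearity in any dimension, a standing wave with $\omega>0$ and a possibly complex-valued $H^1$ profile is orbitally unstable whenever its linearised operator has an eigenvalue with positive real part. In the plane every power is energy-subcritical, and the proof is complete.
\end{proof}

\end{document}
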